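\documentclass[12pt]{amsart}
\usepackage{amssymb}

\def\M{{\bf M}}
\def\CC{{\mathcal C}}
\def\CO{{\mathcal O}}
\def\p{{\mathfrak p}}
\def\q{{\mathfrak q}}
\def\eps{\epsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Entwined Modules over Normal Domains]{Frobenius Properties, Maschke-type Theorems and Finite Groupoids for Entwined Modules over Normal Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

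\begin{abstract}
An entwining structure describes a symmetry of an algebra without reference to a bialgebra. We show that on a normal noetherian domain the Frobenius and Maschke properties force such a symmetry to be classical. Every irreducible separable Frobenius extension of such a domain is the twisted convolution algebra of a finite flat groupoid scheme, in any characteristic. Without irreducibility the same holds for every block which contains the domain itself as an entwined module. For coalgebras spanned by grouplike elements the Frobenius property alone suffices, because it implies the Maschke property.
\end{abstract}
\maketitle

\section{Introduction}

This article determines the structure of entwined modules over a commutative normal domain, under the two conditions studied by Brzezi\'nski in \cite{Brz:fro}. These are the Frobenius property of the forgetful functor, and the existence of a normalised integral map, which we call the {\em Maschke property}. Both hold for the entwining structure associated to an action of a semisimple Hopf algebra. For such actions Etingof and Walton \cite{EtiWal:sem} proved that commutative domains have no quantum symmetry: over an algebraically closed field, every action of a semisimple and cosemisimple Hopf algebra on a commutative domain factors through a group. An entwining structure need not come from a Hopf algebra, or even from a bialgebra \cite{Sch:Doi}. One may therefore ask whether entwining structures with the two properties provide new symmetries of commutative domains.

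We show that, for normal noetherian domains and irreducible structures, they do not, provided that finite groups are replaced by finite flat groupoids. This replacement cannot be avoided (Example~\ref{ex.poly}). The result, Theorem~\ref{thm.main}, holds for arbitrary ring extensions and needs no ground field. It states that if $A\subset X$ is a separable Frobenius extension and $A$ is its own centraliser, then the $A$-bimodule endomorphisms of $X$ form a finite flat commutative Hopf algebroid, and the coring dual to $X$ is a multiplicative line bundle on the corresponding groupoid. Thus the `background' bialgebra, which the theory was designed to do without, can be reconstructed as a commutative Hopf algebroid. In particular such an extension always has depth two.

The centraliser condition can be dropped in the situation met in coalgebra-Galois theory, where $A$ is itself an entwined module. The block of this module splits off and is the category of equivariant modules over a groupoid (Theorem~\ref{thm.block}). If the coalgebra is spanned by grouplike elements, then the Maschke property follows from the Frobenius property (Theorem~\ref{thm.maschke}) and every block is of this kind (Corollary~\ref{cor.grouplike}). We do not describe the remaining blocks of a general reducible structure, and we do not know whether normality can be weakened.

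Several earlier ideas are used. The construction of a bialgebroid from bimodule endomorphisms is due to Kadison and Szlach\'anyi \cite{KadSzl:bia}, who take depth two as a hypothesis. Our computation in codimension one is a version of the correspondence between hereditary orders and orbifold curves of Chan and Ingalls \cite{ChaIng:non}; compare \cite{ReiVdB:two} for surfaces. Lemma~\ref{lem.higman} is Higman's criterion. Related rigidity results, under different hypotheses, are Neeman's description of commutative separable monoids on a scheme \cite{Nee:sep} and the characterisation of abelian quotient singularities by Iyama and Nakajima \cite{IyaNak:ste}. A different class of cowreaths for which the Frobenius property implies separability appears in \cite{Ren:sep}.

Section~2 collects definitions and examples. Section~3 contains the structure theorem for irreducible extensions. In Section~4 we treat grouplike elements and derive the Maschke property from the Frobenius property.

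Rings are unital. Entwining structures are over a field $k$, their coalgebras are finite dimensional, and unadorned tensor products are over $k$. A {\em domain} is commutative, and it is {\em normal} if it is integrally closed. For a ring $A$, the symbol $\M_A$ denotes the category of right $A$-modules, $\Hom_A$ denotes right $A$-module maps, and $\End(X_A)=\Hom_A(X,X)$. For an extension $A\subset X$ we write $X^A$ for the centraliser of $A$ in $X$. The reduced trace of a central simple algebra is denoted by $\Trd$.

\section{Preliminaries on entwining structures and corings}

\begin{definition}
An {\em entwining structure} $(A,C)_\psi$ consists of an algebra $A$, a coalgebra $C$ and a linear map $\psi:C\otimes A\to A\otimes C$, $c\otimes a\mapsto a_\alpha\otimes c^\alpha$, such that
\begin{gather*}
(aa')_\alpha\otimes c^\alpha=a_\alpha a'_\beta\otimes c^{\alpha\beta},\qquad 1_\alpha\otimes c^\alpha=1\otimes c,\\
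a_\alpha\otimes\Delta(c^\alpha)=a_{\alpha\beta}\otimes c_{(1)}^\beta\otimes c_{(2)}^\alpha,\qquad a_\alpha\eps(c^\alpha)=\eps(c)a.
\end{gather*}
An {\em entwined module} is a right $A$-module and right $C$-comodule $M$ whose coaction satisfies $\rho(ma)=m_{(0)}a_\alpha\otimes m_{(1)}^\alpha$. Entwined modules form a category $\M_A^C(\psi)$.
\end{definition}

Put $B=C^{*op}$. The smash product $X=B\#_{\bar\psi}A$ is an algebra containing $A$ and $B$, such that the multiplication $B\otimes A\to X$ is bijective. Every algebra with such a factorisation arises in this way \cite[Proposition~2.7]{BrzMa:coa}. One has $\M_A^C(\psi)\cong\M_X$, and the forgetful functor to $\M_A$ becomes the restriction of scalars \cite[Section~3]{Brz:fro}.

More generally, let $A\subset X$ be any ring extension with $X$ finitely generated and projective as a right $A$-module. Then $\CC=\Hom_A(X,A)$ is an $A$-bimodule via $(a\varphi b)(x)=a\varphi(bx)$. We identify $\CC\otimes_A\CC$ with $\Hom_A(X\otimes_AX,A)$ by
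\begin{equation}\label{eq.pair}
(\varphi\otimes\varphi')(x\otimes y)=\varphi(\varphi'(x)y).
\end{equation}
The formulae $(\Delta_\CC\varphi)(x\otimes y)=\varphi(xy)$ and $\eps_\CC(\varphi)=\varphi(1)$ make $\CC$ an $A$-coring, whose right comodules are the right $X$-modules. For a smash product, $\CC$ is the coring $A\otimes C$ of \cite{Brz:str}.

\begin{definition}
An extension $A\subset X$ is

(1) {\em Frobenius} if there are an $A$-bimodule map $E:X\to A$ and finitely many $x_i,y_i\in X$ ({\em dual bases}) such that
$$\sum_ix_iE(y_ix)=x=\sum_iE(xx_i)y_i\qquad\mbox{for all }x\in X;$$

(2) {\em separable} if the product $X\otimes_AX\to X$ splits as a map of $X$-bimodules;

(3) {\em irreducible} if $A$ is commutative and $X^A=A$.

\noindent An entwining structure is said to be {\em Frobenius}, {\em Maschke} or {\em irreducible} if $A\subset B\#_{\bar\psi}A$ is Frobenius, separable or irreducible respectively.
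\end{definition}

Thus $(A,C)_\psi$ is Frobenius if and only if the forgetful functor is Frobenius \cite[Proposition~3.5]{Brz:fro}. It is Maschke if and only if it has a normalised integral map in the sense of \cite[Definition~4.1]{Brz:fro}; see \cite{BCMZ:fro}. In the Frobenius case $X^A$ is isomorphic to the module of integrals in $(A,C)_\psi$, so irreducibility expresses the uniqueness of the integral up to multiplication by $A$.

We recall some standard facts on a Frobenius extension \cite{Kad:new}. The ring $X$ is finitely generated and projective over $A$ on both sides. The maps
\begin{align*}
X&\to\CC,& x&\mapsto E(x\,-),\\
X\otimes_AX&\to\End(X_A),& x\otimes y&\mapsto xE(y\,-)
\end{align*}
are bijective. The tensor $\sum_ix_i\otimes y_i\in X\otimes_AX$ corresponds to the identity map, so it depends only on $E$, and it commutes with $X$. Hence
$$z(d)=\sum_ix_idy_i\qquad(d\in X^A)$$
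is central in $X$, and $z(X^A)$ is an ideal of the centre. The extension is separable if and only if $z(d)=1$ for some $d\in X^A$. If $A$ is commutative, then the faithful projective module $X_A$ is a generator, and therefore $E$ is onto.

\begin{lemma}\label{lem.higman}
Let $A\subset X$ be a Frobenius extension with $A$ commutative, and let $d\in X^A$, $c\in A$ and $M\in\M_X$. If the map $m\mapsto mc$ factors through a finitely generated free $A$-module, then $m\mapsto mz(dc)$ factors through a finitely generated free $X$-module. In particular, if the extension is separable, then an $X$-module which is finitely generated and projective over $A$ is projective over $X$.
\end{lemma}
\begin{proof}
The $A$-linear map $m\mapsto mdc$ can be written as $f'\circ f$ with $f:M\to A^r$ and $f':A^r\to M$. The maps $m\mapsto\sum_if(mx_i)\otimes y_i$ and $v\otimes x\mapsto f'(v)x$ are $X$-linear, and their composite $M\to A^r\otimes_AX\to M$ is multiplication by $z(dc)$. For the last statement take $c=1$ and $z(d)=1$.
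\end{proof}

A {\em commutative Hopf algebroid} over a commutative ring $A$ is the coordinate ring $\CO$ of an affine groupoid scheme with object scheme $\Spec A$. Its structure maps are ring homomorphisms $\sigma,\tau:A\to\CO$, $\Delta:\CO\to\CO\otimes_A\CO$, $\eps:\CO\to A$ and $S:\CO\to\CO$. Here $A$ acts on $\CO$ by $\sigma$ on the left and by $\tau$ on the right. The {\em invariants} are the $a\in A$ with $\sigma(a)=\tau(a)$.

\begin{definition}\label{def.twist}
An $A$-coring $\CC$ is a {\em twist} of $\CO$ if its bimodule structure extends to that of an invertible $\CO$-module, in such a way that
$$\Delta_\CC(r\varphi)=\Delta(r)\Delta_\CC(\varphi),\qquad\eps_\CC(r\varphi)=\eps(r)\eps_\CC(\varphi)$$
for $r\in\CO$, $\varphi\in\CC$, and the induced map $(\CO\otimes_A\CO)\otimes_\CO\CC\to\CC\otimes_A\CC$ is bijective.
\end{definition}

Geometrically, a twist is a multiplicative line bundle, that is, a central extension of the groupoid by the multiplicative group. Its comodules are the twisted equivariant $A$-modules, and its dual ring is the twisted convolution algebra.

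\begin{example}
Let a finite group $G$, of order invertible in a domain $A$, act faithfully on $A$. Any crossed product $X=A*_\alpha G$ is an irreducible separable Frobenius extension of $A$. Its dual coring is a twist of the Hopf algebroid ${\rm Map}(G,A)$.
\end{example}

\begin{example}\label{ex.poly}
Let $A=k[t]$ and $Z=k[f]$, where $f$ has degree $n\geq1$. Let $C$ have basis $c_0,\dots,c_{n-1}$ with $\Delta(c_i)=\sum_jc_j\otimes c_{i-j}$. The $Z$-linear coaction $t^i\mapsto\sum_jt^{i-j}\otimes c_j$, $0\leq i<n$, makes $Z\subset A$ a $C$-Galois extension, since the canonical map is unitriangular. For the canonical entwining structure, $X$ is the algebra of $Z$-linear operators on $A$. It is irreducible, it is separable because $X$ is an Azumaya $Z$-algebra, and it is Frobenius because $A$ is a Frobenius $Z$-algebra. The coring is the Hopf algebroid $A\otimes_ZA$. If $k=\mathbb{C}$ and $f=t^3+t$, then $k(t)$ is not normal over $k(f)$, so this groupoid does not come from a group.
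\end{example}

\section{Frobenius properties and groupoids}

For an extension $A\subset X$ with $A$ commutative, let $\CO$ be the ring of $A$-bimodule endomorphisms of $X$. Define $\sigma,\tau:A\to\CO$ by $\sigma(a)(x)=xa$ and $\tau(a)(x)=ax$.

\begin{theorem}\label{thm.main}
Let $A$ be a normal noetherian domain, and let $A\subset X$ be an irreducible separable Frobenius extension of rank $n$. Let $Z$ be the centre of $X$. Then:

(1) $Z$ is a normal noetherian domain, and $A$ and $X$ are finite $Z$-modules.

(2) $\CO$ is a commutative Hopf algebroid over $A$, projective of rank $n$ on both sides, with ring of invariants $Z$.

(3) The coring $\CC=\Hom_A(X,A)$ is a twist of $\CO$, via $r\varphi=\varphi\circ r$.

(4) The map $\theta:X\otimes_\tau\CO\to\End(X_A)$, $\theta(x\otimes r)(y)=x\,r(y)$, is bijective.

\noindent In particular, the entwined modules of an irreducible Frobenius and Maschke entwining structure on $A$ are the twisted equivariant modules of a finite flat groupoid scheme acting on $\Spec A$.
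\end{theorem}

By (2) and (4), $X\otimes_AX$ is a direct summand of a finite power of $X$ as an $(X,A)$-bimodule. This is the depth two condition of \cite{KadSzl:bia}.

We first study the extension at the generic point, and then in codimension one. Throughout, $K$ is the field of fractions of $A$.

\begin{lemma}\label{lem.generic}
Let $A\subset X$ be a separable Frobenius extension of a domain. Then $Q=X\otimes_AK$ is a semisimple ring containing $X$ and $K$. The map $E$ extends to $Q$, and $K\subset Q$ is Frobenius with the same dual bases.
\end{lemma}
\begin{proof}
The ring $X$ is torsion-free over $A$ on both sides. So left multiplication by a non-zero $a\in A$ is an injective, hence bijective, endomorphism of the finite dimensional space $X\otimes_AK$. Thus $A\setminus\{0\}$ is a right Ore set of regular elements, and by symmetry it is a left Ore set. The ring of fractions is $Q=XK=KX$. The rule $E(xa^{-1})=E(x)a^{-1}$ defines a $K$-bimodule map, and the dual basis identities persist. So does the equation $z(d)=1$. By Lemma~\ref{lem.higman} every finitely generated $Q$-module is projective.
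\end{proof}

\begin{lemma}\label{lem.trace}
Let $Q$ be a simple ring with centre $L$. Let $K$ be a subfield with $Q^K=K$ and $\dim Q_K=n<\infty$.

(1) One has $[K:L]=n$, and the map
$$Q\otimes_LK\to\End(Q_K),\qquad x\otimes a\mapsto(y\mapsto xya),$$
is an isomorphism. In particular, the reduced characteristic polynomial of $x\in Q$ is the characteristic polynomial of left multiplication by $x$ on $Q_K$.

(2) If $K\subset Q$ is Frobenius, then $z(E(x))=\Trd(x)$ for all $x\in Q$.
\end{lemma}
\begin{proof}
(1) The algebra $Q\otimes_LK$ is simple, so the map is injective and $\dim_LQ\leq n^2$. By the double centraliser theorem, $[K:L]^2=\dim_LQ=n[K:L]$. The assertion follows by counting dimensions.

(2) Extend the scalars from $L$ to a splitting field $L'$ of $Q$. Then $Q$ becomes $\End_{L'}(V)$ with $\dim V=n$, and $K$ becomes a commutative Frobenius algebra $K'$ of dimension $n$ acting faithfully on $V$. A faithful module over a commutative Frobenius algebra contains a free module of rank one, so we may take $V=K'$.

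Let $\lambda:K'\to L'$ be a Frobenius form, viewed as an operator on $V$, and let $a_j,a'_j$ be dual bases for it, so that $\sum_ja_j\lambda a'_j=1$ as operators. The map $a\otimes b\mapsto a\lambda b$ is an isomorphism of bimodules $K'\otimes_{L'}K'\cong\End_{L'}(V)$. Hence $E(a\lambda b)=vab$, where $v=E(\lambda)$. If $vb=0$, then $E(y\lambda b)=0$ for all $y$, so $b=0$. Thus $v$ is a unit.

The operator identity $\lambda a\lambda=\lambda(a)\lambda$ shows that $\sum_ja_j\lambda v^{-1}E(\lambda a'_jx)=x$ for $x=a\lambda b$, and hence for all $x$. Therefore $\sum_ix_i\otimes y_i=\sum_ja_j\lambda v^{-1}\otimes\lambda a'_j$, and
$$z(E(a\lambda b))=\sum_ja_j\lambda\,ab\,\lambda a'_j=\lambda(ab).$$
This is the trace of the operator $a\lambda b$.
\end{proof}

For the rest of this section the hypotheses are those of Theorem~\ref{thm.main}. Irreducibility gives $Q^K=K$. So the centre $L$ of the semisimple ring $Q$ is a field, $Q$ is simple, and Lemma~\ref{lem.trace} applies.

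\begin{lemma}\label{lem.centre}
Statement (1) of Theorem~\ref{thm.main} holds, $L$ is the field of fractions of $Z$, and $\Trd(X)=Z$.
\end{lemma}
\begin{proof}
We have $Z=A\cap L$, so $Z$ is normal. Left multiplication by $x\in X$ is an endomorphism of the projective module $X_A$. Hence the reduced characteristic polynomial of $x$ has coefficients in $A\cap L=Z$. In particular $\Trd(X)\subset Z$, and $A$ is integral over $Z$. Every non-zero element of $A$ therefore divides a non-zero element of $Z$. It follows that $L$ is the field of fractions of $Z$ and that $Q=XL$.

Choose $d\in X^A=A$ with $z(d)=1$. The map $a\mapsto z(da)$ is a $Z$-linear retraction of $A$ onto $Z$, so $Z$ is noetherian. Choose an $L$-basis of $Q$ inside $X$. Then $X$ lies in the $Z$-span of the dual basis with respect to $\Trd$, so $X$ and $A$ are finite over $Z$. Finally, $E(X)=A$, and so Lemma~\ref{lem.trace}(2) gives $1=z(d)\in\Trd(X)$.
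\end{proof}

The centraliser of $K\otimes_LK$ in $Q\otimes_LK$ is $K\otimes_LK$. By Lemma~\ref{lem.trace}(1), the $K$-bimodule endomorphisms of $Q$ therefore form a copy of $K\otimes_LK$. We let $a\otimes b$ act by $y\mapsto bya$. Then
\begin{equation}\label{eq.O}
\CO=\{r\in K\otimes_LK\;|\;r(X)\subset X\},
\end{equation}
with $\sigma(a)=a\otimes1$ and $\tau(b)=1\otimes b$. In particular $\CO$ is commutative, and it is a full $Z$-lattice in $K\otimes_LK$.

The next lemma is the main step. We write $M_\p=M\otimes_ZZ_\p$ for a $Z$-module $M$.

\begin{lemma}\label{lem.local}
Let $\p$ be a prime of $Z$ of height one.

(1) There is $\pi\in A_\p$ such that the Jacobson radical of $X_\p$ is $\pi X_\p=X_\p\pi$.

(2) The map $\theta_\p$ is bijective, and the ring $\CO_\p$ is generated by $\sigma(A_\p)$, $\tau(A_\p)$ and the unit $w=\pi^{-1}\otimes\pi$.
\end{lemma}
\begin{proof}
Put $R=Z_\p$ and $\Lambda=X_\p$. Let $p$ be a uniformiser of the discrete valuation ring $R$, and let $J$ be the radical of $\Lambda$. The ring $A_\p$ is a semilocal Dedekind domain, hence a principal ideal domain, and $A_\p\subset\Lambda$ is again an irreducible separable Frobenius extension. Right ideals of $\Lambda$ are free over $A_\p$, so they are projective by Lemma~\ref{lem.higman}. Thus $\Lambda$ is a hereditary $R$-order in $Q$.

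We use the following part of the structure theory of hereditary orders over a discrete valuation ring in a central simple algebra \cite[Section~39]{Rei:max}: the radical is invertible, and every invertible two-sided fractional ideal is a power of the radical. In particular $p\Lambda=J^e$ for some $e\geq1$.

(1) Let $\Lambda^\vee=\{x\in Q\;|\;\Trd(x\Lambda)\subset R\}$. The $A_\p$-module $\Hom_R(A_\p,R)$ is free of rank one; let $\lambda$ be a generator. Then $x\mapsto\lambda E(x\,-)$ is a bijection $\Lambda\to\Hom_R(\Lambda,R)$. Write $\lambda E=\Trd(u\,-)$ with $u\in Q$, so that $\Lambda^\vee=u\Lambda$. Since $\lambda E(ax)=\lambda E(xa)$ for $a\in K$, the element $u$ centralises $K$. Hence $u\in K^\times$.

As $\Lambda^\vee$ is a two-sided ideal, $u^{-1}\Lambda u\subset\Lambda$. These two orders have the same discriminant, so they are equal. Thus $\Lambda^\vee=u\Lambda=\Lambda u$ is invertible, and $\Lambda^\vee=J^{-c}$ for some integer $c$.

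If $x\in J$, then $x^e\in p\Lambda$. So the roots of the reduced characteristic polynomial of $x$ have positive valuation, and $\Trd(x)\in pR$. This gives $J^{1-e}=p^{-1}J\subset\Lambda^\vee$, that is, $c\geq e-1$. On the other hand $\Trd(\Lambda)=R$ by Lemma~\ref{lem.centre}, so $p^{-1}\notin\Lambda^\vee$ and $c<e$. Therefore
\begin{equation}\label{eq.codiff}
\Lambda^\vee=J^{1-e},\qquad J=p\Lambda^\vee=\pi\Lambda=\Lambda\pi,
\end{equation}
where $\pi=pu\in K\cap\Lambda=A_\p$. Note that $\pi^e/p$ is a unit of $\Lambda$ lying in $K$, and hence a unit of $A_\p$.

(2) The element $w$ acts by $y\mapsto\pi y\pi^{-1}$, so it is a unit of $\CO_\p$. Let $\CO'$ be the subring generated by $\sigma(A_\p)$, $\tau(A_\p)$ and $w$.

All the quotients $J^i/J^{i+1}$ have dimension $N=n^2/e$ over $R/pR$. Lift a basis of $\Lambda/J$ to $v_1,\dots,v_N\in\Lambda$. The elements $v_j\pi^i$, with $1\leq j\leq N$ and $0\leq i<e$, form an $R$-basis of $\Lambda$. By \eqref{eq.codiff} the module $\Lambda^\vee/\Lambda$ has length $(e-1)N$. So the Gram determinant of this basis for the form $\Trd(xy)$ is a unit times $p^{(e-1)N}$, and thus a unit of $A_\p$ times $\pi^{(e-1)n^2}$.

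Now consider the $n^2$ operators
$$\theta(v_j\otimes w^i):\;y\mapsto v_j\pi^iy\pi^{-i}.$$
They belong to $\End(\Lambda_{A_\p})$, and under Lemma~\ref{lem.trace}(1) they correspond to $v_j\pi^i\otimes\pi^{-i}\in Q\otimes_LK$. Their Gram determinant for the trace form is the previous one multiplied by
$$\pi^{-2N(0+1+\cdots+(e-1))}=\pi^{-(e-1)n^2}.$$
Hence it is a unit of $A_\p$. The module $\End(\Lambda_{A_\p})$ is free of rank $n^2$ and its trace form takes values in $A_\p$. It follows that these operators form an $A_\p$-basis of it. Thus $\theta_\p$ maps $\Lambda\otimes_\tau\CO'$ onto $\End(\Lambda_{A_\p})$.

Over $L$, the map $\theta$ is the isomorphism of Lemma~\ref{lem.trace}(1), and $\Lambda\otimes_\tau\CO_\p$ is torsion-free. So $\theta_\p$ is also injective. Therefore it is bijective, and $\Lambda\otimes_\tau\CO'=\Lambda\otimes_\tau\CO_\p$. Since $\Lambda$ is free over $A_\p$, we get $\CO'=\CO_\p$.
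\end{proof}

{\sl Proof of Theorem~\ref{thm.main}.}
Part (1) is Lemma~\ref{lem.centre}. Call a $Z$-lattice $M$ {\em divisorial} if $M=\bigcap_\p M_\p$ inside $M\otimes_ZL$, where $\p$ runs over the primes of height one. By going-down, every height one prime of $A$ lies over such a $\p$. As $A$ is normal, it is divisorial, and so is every finitely generated projective $A$-module. By \eqref{eq.O}, $\CO$ is divisorial as well.

(4) The module $X\otimes_\tau\CO$ is a direct summand of a finite power of $\CO$, and $\End(X_A)$ is projective over $A$. Both are therefore divisorial. By Lemmas~\ref{lem.trace}(1) and~\ref{lem.local}(2), $\theta$ is bijective.

(2) Let $\CO$ act on $\End(X_A)$ by composition on the right, so that $\theta$ is $\CO$-linear. Since $X_A$ is a generator, the $\CO$-module $\CO$ is a direct summand of a finite power of $X\otimes_\tau\CO\cong\End(X_A)$. The last module is projective over $\sigma(A)$, and hence so is $\CO$. Its rank is $[K:L]=n$.

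The ring $K\otimes_LK$ is a commutative Hopf algebroid over $K$ with
$$\Delta(a\otimes b)=(a\otimes1)\otimes_K(1\otimes b),\quad\eps(a\otimes b)=ab,\quad S(a\otimes b)=b\otimes a.$$
For the element $w$ of Lemma~\ref{lem.local} we have $\Delta(w)=w\otimes w$, $\eps(w)=1$ and $S(w)=w^{-1}$. So $S$ preserves each $\CO_\p$, and hence $\CO$. It follows that $\CO$ is also projective over $\tau(A)$. Then $\CO\otimes_A\CO$ is a projective $A$-module, so it is a divisorial lattice in $(K\otimes_LK)\otimes_K(K\otimes_LK)$. By Lemma~\ref{lem.local}(2), the inclusions $\Delta(\CO)\subset\CO\otimes_A\CO$ and $\eps(\CO)\subset A$ hold at every $\p$. Hence they hold globally, and $\CO$ is a Hopf algebroid. An element $a\in A$ satisfies $a\otimes1=1\otimes a$ exactly when $a\in A\cap L=Z$.

(3) We have $\sigma(a)\tau(b)\varphi=a\varphi b$, so the action of $\CO$ extends the bimodule structure of $\CC$. There are isomorphisms of $\CO$-modules
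$$X\otimes_\tau\CO\cong\End(X_A)\cong X\otimes_A\CC\cong(X\otimes_\sigma\CO)\otimes_\CO\CC.$$
Both $X\otimes_\tau\CO$ and $X\otimes_\sigma\CO$ are projective $\CO$-modules of constant rank $n$. Hence $\CC$ is a direct summand of a finite power of the left hand side, so it is projective, and its rank is one.

The two identities in Definition~\ref{def.twist} can be checked over $L$, since all the modules involved are torsion-free. There they say only that $\Delta_\CC$ and $\eps_\CC$ are bimodule maps.

The map $(\CO\otimes_A\CO)\otimes_\CO\CC\to\CC\otimes_A\CC$ is a map of invertible modules over $\CO\otimes_A\CO$, so it remains to show that it is onto. By \eqref{eq.pair}, $(1\otimes r)\Delta_\CC(\varphi)$ is the functional $x\otimes y\mapsto\varphi(r(x)y)$. By the Frobenius property, every element of $\Hom_A(X\otimes_AX,A)$ has the form $x\otimes y\mapsto E(f(x)y)$ with $f\in\End(X_A)$. By (4), $f=\theta(\sum_jx'_j\otimes r_j)$ for some $x'_j\in X$ and $r_j\in\CO$. The functional is then $\sum_j(1\otimes r_j)\Delta_\CC(E(x'_j\,-))$, as required.
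\qed

\section{Grouplike elements and Maschke-type theorems}

A {\em grouplike} element of $\CC$ is a $g\in\CC$ such that $g(1)=1$ and $g(xy)=g(g(x)y)$ for all $x,y\in X$. It amounts to a right $X$-module structure $a\cdot x=g(ax)$ on $A$ extending the regular action. For an entwining structure, it is a coaction which makes $A$ an entwined module, as happens for every coalgebra-Galois extension. The {\em coinvariants} of $g$ are the subring $\End_X(A)\subset A$. In the next theorem irreducibility is not assumed.

\begin{theorem}\label{thm.block}
Let $A$ be a normal noetherian domain, let $A\subset X$ be a separable Frobenius extension, and let $g\in\CC$ be grouplike. Then $X=X_0\times X_1$, where $X_1$ annihilates the module $A$ and $X_0$ is an irreducible separable Frobenius extension of $A$.

Let $\CC=\CC_0\oplus\CC_1$ be the corresponding decomposition of the coring, and let $\CO$ be the Hopf algebroid of $X_0$. Then $r\mapsto rg$ is an isomorphism of corings $\CO\to\CC_0$. The coinvariants of $g$ are the invariants of $\CO$. They form a normal noetherian domain over which $A$ is finite.
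\end{theorem}
\begin{proof}
Let $Q$ be as in Lemma~\ref{lem.generic}. Localising the $X$-module $A$ gives a simple $Q$-module $K$. Let $\eta$ be the central primitive idempotent of $Q$ acting as the identity on $K$, and put $Q_0=\eta Q$. The ring $L=\End_Q(K)$ is a subfield of $K$, and $Q_0$ is the ring of all $L$-linear operators on $K$. We identify $K$ with $\eta K$. Then $K$ is its own centraliser in $Q_0$, and $L$ is the centre of $Q_0$.

Put $Z=A\cap L=\End_X(A)$ and $M=\eta X$. The ring $Z$ is normal, and $M$ is a full $A$-lattice in $Q_0$. For $a\in A$, left multiplication by $a$ preserves $M$. So its characteristic polynomial has coefficients in $A$, and also in $L$ by Lemma~\ref{lem.trace}(1). Thus $A$ is integral over $Z$.

We claim that $\eta\in X$. Let $\q$ be a height one prime of $A$, and put $\p=\q\cap Z$. By going-down $\p$ has height one, so $(Z\setminus\p)^{-1}A$ is a Dedekind domain. Over this ring $M$ becomes projective. Clearing denominators in a dual basis, we find $c\in Z\setminus\p$ such that right multiplication by $c$ on $M$ factors through a finitely generated free $A$-module.

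Take $d\in X^A$ with $z(d)=1$. Since $\eta c$ is central in $Q_0$, we have $\eta z(dc)=\eta c$. By Lemma~\ref{lem.higman} there are $X$-linear maps $\alpha_j:M\to X$ and elements $x'_j\in X$ such that
$$\eta c=\sum_j\eta x'_j\alpha_j(\eta).$$
Each $\alpha_j$ extends to a $Q$-linear map $Q_0\to Q$, so $\alpha_j(\eta)\in X\cap Q_0$. Hence $\eta c=\sum_jx'_j\alpha_j(\eta)\in X$. As $c\notin\q$, we obtain $\eta\in X\otimes_AA_\q$. This holds for every $\q$, and $X$ is projective over the normal domain $A$. The claim follows.

Put $X_0=\eta X$ and $X_1=(1-\eta)X$. The restriction of $E$, together with $\eta x_i$, $\eta y_i$ and $\eta d$, shows that $A\subset X_0$ is Frobenius and separable. The centraliser of $A$ in $X_0$ lies in $K$ and is finite over $A$, so it equals $A$. Thus Theorem~\ref{thm.main} applies to $X_0$, whose centre is $Z$.

The functional $g$ vanishes on $X_1$, so $g\in\CC_0$. Given $\varphi\in\CC_0$, view it as an endomorphism of $X_0$ with values in $A$. By Theorem~\ref{thm.main}(4) this endomorphism is $\theta(\sum_jx''_j\otimes r_j)$ for some $x''_j\in X_0$ and $r_j\in\CO$. Since $g$ is the identity on $A$,
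$$\varphi(x)=g(\varphi(x))=\sum_jg(x''_jr_j(x))=\sum_jg\big(g(x''_j)r_j(x)\big).$$
Therefore $\varphi=\sum_j\tau(g(x''_j))r_j\,g$. So $g$ generates the invertible $\CO$-module $\CC_0$, and $r\mapsto rg$ is bijective. It is a coring map by the identities of Definition~\ref{def.twist}, because $g$ is grouplike.
\end{proof}

\begin{remark}
Suppose in addition that $A$ is finitely generated over a field. Then $\M_{X_0}$ is the category of quasi-coherent sheaves on the quotient stack of the groupoid $\Spec\CO$, whose coarse space is $\Spec Z$. The structure sheaf corresponds to the $X_0$-module $A$, which is projective by Lemma~\ref{lem.higman}. So taking global sections is exact, and the stack is tame in the sense of \cite{AOV:tam}. It is regular if $A$ is, since $\Spec A$ is a flat cover of it.
\end{remark}

For coalgebras spanned by grouplike elements the Maschke hypothesis is superfluous. No condition on $A$ other than commutativity is needed for this.

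\begin{theorem}\label{thm.maschke}
Let $A$ be a commutative algebra, and let $C$ be spanned by grouplike elements. Then every Frobenius entwining structure $(A,C)_\psi$ has a normalised integral map.
\end{theorem}
\begin{proof}
The algebra $B=C^{*op}$ has a basis of orthogonal idempotents $f_1,\dots,f_m$ with sum $1$. These form a basis of the right $A$-module $X$. Write the coordinate functionals as $E(h_j\,-)$, with $h_j\in X$. Then $\sum_jf_j\otimes h_j$ corresponds to the identity of $X$, so $f_j,h_j$ are dual bases for $E$.

Put $a_j=E(f_j)$. The second dual basis identity gives
$$f_j=\sum_lE(f_jf_l)h_l=a_jh_j.$$
As $A$ is commutative, $a_j\in X^A$, and the central element $z(a_j)=\sum_lf_la_jh_l$ satisfies
$$f_jz(a_j)=f_ja_jh_j=f_j.$$
Hence $\prod_j(1-z(a_j))$ annihilates every $f_j$, so it is zero. Expanding the product shows that $1$ lies in the ideal $z(X^A)$. Thus $A\subset X$ is separable.
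\end{proof}

\begin{corollary}\label{cor.grouplike}
Let $(A,C)_\psi$ be a Frobenius entwining structure, where $A$ is a normal noetherian domain and $C$ is spanned by grouplike elements. Then the coring $A\otimes C$ is a finite direct sum of finite flat commutative Hopf algebroids over $A$. The stabilisers of the corresponding groupoids are diagonalisable group schemes, and $\M_A^C(\psi)$ is the product of their categories of equivariant modules.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm.maschke} the extension $A\subset X$ is separable. The coordinate functionals $g_j$ of the basis $f_j$ satisfy $f_jx=f_jg_j(x)$. So they are grouplike, and the $X$-module $A$ defined by $g_j$ is $f_jX$. Apply Theorem~\ref{thm.block} to each $g_j$. Since $X=\bigoplus_jf_jX$, the resulting direct factors exhaust $X$, and this gives the decomposition.

The $g_j$ span $\CC$ as a left $A$-module, so each of the Hopf algebroids is spanned over $\sigma(A)$ by grouplike elements. The coordinate ring of the stabiliser of a point with values in a field $F$ is $\CO\otimes_{A\otimes A}F$. It is a Hopf algebra spanned by grouplike elements, so the stabiliser is diagonalisable.
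\end{proof}

Over an algebraically closed field, the condition on $C$ means that $C$ is cosemisimple and cocommutative. The final example shows that cosemisimplicity alone is not enough in Theorem~\ref{thm.maschke}, even for $A=k[t]$.

\begin{example}
Let $Z=k[s]$, let $\Lambda=Z[y]/(y^2-s^3)$, and put $X=M_2(\Lambda)$. The matrix
$$t=\begin{pmatrix}y&1\\ s-s^3&-y\end{pmatrix}$$
satisfies $t^2=s$, and $X=M_2(Z)\oplus M_2(Z)t$. So $A=k[t]$ and $B=M_2(k)$ factorise $X$, and they define an entwining of $A$ with a matrix coalgebra. Both $A$ and $X$ are symmetric $Z$-algebras, and $X$ is free over $A$. Hence
$$\Hom_A(X,A)\cong\Hom_Z(X,Z)\cong X$$
as $(A,X)$-bimodules, and the structure is Frobenius. If it were Maschke, then $X$ would be hereditary by Lemma~\ref{lem.higman}. This is impossible, because $\Lambda$ is the coordinate ring of a cusp.
\end{example}

\end{document}
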